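\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\lel}{\preccurlyeq}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Sta}{Proposition}
\renewcommand{\thetrma}{\Alph{trma}}
\renewcommand{\proofname}{\bf Proof}

\title{Kolmogorov widths of intersections of Sobolev classes of order
at most one with arbitrary weights on an arbitrary domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

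\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a domain, and let $g$, $w$, $v$ be positive
measurable functions on it. The widths in the space
$L_{q,v}(\Omega)=\{f:\ vf\in L_q(\Omega)\}$ of the class
\begin{align}
\label{class}
\left\{f:\ \|\nabla^r f/g\|_{L_{p_1}(\Omega)}\le 1,\quad
\|wf\|_{L_{p_0}(\Omega)}\le 1\right\}
\end{align}
were estimated for $p_0=p_1$ by Triebel \cite{triebel}, Lizorkin and Otelbaev
\cite{lo}, and Mynbaev and Otelbaev \cite{mo}, under various conditions on the
weights. Vasil'eva \cite{vas1} found the orders of the Kolmogorov widths for
$p_0\ne p_1$ and three families of power and power-logarithmic weights; see also
\cite{vas2}. The study of intersections of classes with different integrability
exponents goes back to Galeev \cite{galeev}. Intersections of finite-dimensional
balls were treated in \cite{vas3}. For an unweighted gradient and an arbitrary
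measure in the target space see \cite{bs, kw}, and for irregular domains see
\cite{eh}.

The upper estimates for weighted classes in these works depend on the geometry:
the domain is cut into pieces on which a Poincar\'e inequality with a known
constant holds. The lower estimates need only functions with disjoint supports,
and they make sense for all domains and weights. Here we prove that, for
conditions of order at most one, this lower estimate is sharp up to logarithmic
factors. Nothing is assumed about the domain or the weights. For $q\ge2$ the
class may be defined by any finite number of conditions, local or nonlocal, with
different exponents.

For a subset $M$ of a normed space $X$, the Kolmogorov and the linear widths are
$$
d_n(M,X)=\inf_{\dim L\le n}\ \sup_{f\in M}\dist(f,L),\qquad
\lambda_n(M,X)=\inf_{{\rm rk}\,A\le n}\ \sup_{f\in M}\|f-Af\|,
$$
where $L$ runs over subspaces of $X$, and $A$ over bounded linear operators on $X$.

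Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, $1<q<\infty$, and let
${\cal W}$ be a linear subspace of the real space $L_q=L_q(\mu)$. Functions are
called disjoint if their pairwise products vanish.

\begin{Def}
\label{energy}
Let $1<p<\infty$, and let $\partial$ be a linear operator from ${\cal W}$ to some
$L_p$-space. The functional $\En(f)=\|\partial f\|_p^p$ is a $p$-energy if the
following two conditions hold.
\begin{enumerate}
\item Let $f_1,\dots,f_b\in{\cal W}$, $a_1,\dots,a_b>0$, and let
$U_1,\dots,U_K:\R^b\to\R$ be disjoint functions such that $U_j(0)=0$ and
$|U_j(y)-U_j(z)|^p\le\sum_l a_l|y_l-z_l|^p$. Then
$u_j=U_j(f_1,\dots,f_b)\in{\cal W}$ and
\begin{align}
\label{e1}
\sum_j\En(u_j)\le 2\sum_l a_l\En(f_l).
\end{align}
\item If $u_1,\dots,u_K\in{\cal W}$ are disjoint, then
$\En(\sum_j u_j)\le 2^p\sum_j\En(u_j)$.
\end{enumerate}
\end{Def}

The first condition is a variant of the contraction property from \cite{ks}. In
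\S6 we check that the functionals
\begin{align}
\label{three}
\int_\Omega|f|^p\omega\,d\mu,\qquad \int_\Omega|G(x)\nabla f(x)|^p\,dx,\qquad
\iint_{\Omega\times\Omega}|f(x)-f(x')|^p\kappa(x,x')\,d\mu(x)\,d\mu(x')
\end{align}
are $p$-energies for all measurable $\omega\ge0$, $\kappa\ge0$ and all measurable
matrix functions $G$ (in the second case $\Omega\subset\R^d$ is open and
$d\mu=v^q\,dx$). We say that the first of them has order zero. Thus anisotropic,
degenerate and fractional Sobolev classes are covered, as well as Sobolev classes
on weighted graphs.

Let $\En_i$ be a $p_i$-energy on ${\cal W}$, $0\le i\le s$. We set
\begin{align}
\label{m_def}
M=\{f\in{\cal W}:\ \En_i(f)\le1,\ 0\le i\le s\},\qquad \ZZ=(q,p_0,\dots,p_s).
\end{align}

\begin{Def}
\label{h_def}
Given $N\in\N$ and a real $k\in[1,N]$, let $h(N,k)$ be the supremum of
$\min_j\|u_j\|_q$ over all disjoint $u_1,\dots,u_N\in{\cal W}$ such that
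$\En_i(u_j)\le1/k$ for all $i$, $j$. For $n\in\N$ we set
$$
D_n=\sup_{N\ge2n,\ 1\le k\le N}h(N,k)\,
\min\left\{k^{1/q},\ k^{1/2}n^{-1/2}N^{1/q}\right\}.
$$
\end{Def}

\begin{Trm}
\label{main1}
Let $M$ be defined by (\ref{m_def}), and let one of the following conditions hold:
\begin{enumerate}
\item $2\le q<\infty$;
\item $1<q<2$, and the exponents $p_i$ of the energies that are not of order zero
are either all $\le q$ or all $\ge q$.
\end{enumerate}
Then there is $C=C(\ZZ)$ such that for all $n\in\N$ and all $n'\ge Cn\log_2^C(2n)$
\begin{align}
\label{main_est}
d_n(M,L_q)\ge C^{-1}D_n,\qquad d_{n'}(M,L_q)\le C\log_2^C(2n)\,D_n.
\end{align}
For $q\le2$ the same estimates hold for the linear widths.
\end{Trm}

In particular, $d_n(M,L_q)=n^{-\theta+o(1)}$ if and only if
$D_n=n^{-\theta+o(1)}$. For the class (\ref{class}) no restriction on the
exponents remains.

\begin{Trm}
\label{main2}
Let $\Omega\subset\R^d$ be any domain, let $g$, $w$, $v$ be any positive
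measurable functions, and let $1<p_0,p_1,q<\infty$. Let $M$ be the set of
functions from $L_{q,v}(\Omega)\cap W^1_{1,{\rm loc}}(\Omega)$ that belong to the
class (\ref{class}) with $r=1$. Define $D_n$ by the energies
$\|wf\|_{p_0}^{p_0}$ and $\|\nabla f/g\|_{p_1}^{p_1}$. Then (\ref{main_est}) holds
in $L_{q,v}(\Omega)$ with $C=C(p_0,p_1,q)$.
\end{Trm}

A power of the logarithm in (\ref{main_est}) is necessary in general (see \S5),
but we do not determine the best one. We do not treat derivatives of order
$r\ge2$. Theorem \ref{main1} also leaves open the case when $q<2$ lies strictly
between the exponents of two energies of nonzero order.

Theorem \ref{main1} does for the widths what the capacitary criteria of Maz'ya
\cite{mazya} do for the norm of an embedding. The closest earlier result concerns
one quadratic energy and $q=2$. In this case the widths are expressed through
eigenvalues. Lee, Oveis Gharan and Trevisan \cite{lot} compared the eigenvalues
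of a graph with the Rayleigh quotients of disjoint functions, and so proved a
conjecture of Miclo \cite{miclo}. For related eigenvalue estimates see
\cite{th, hmw, iso}. We take from \cite{lot} the idea of building disjoint
functions from a random partition of the range of a vector-valued function.

For different exponents there is a new obstacle: piecewise constant approximation
may be worse than the best one by a power of $n$ (see \S5). We therefore construct
a separate partition for each pair $(N,k)$ and glue these partitions along sparse
graphs. The proof also uses a local radius of the type introduced in
\cite{mo, mp}, the random embedding of Orlicz norms into $l_\infty$ \cite{andoni},
region growing \cite{lr}, graph spanners \cite{spanner}, and an argument from the
Nikishin--Maurey factorization theory \cite{maurey}.

We write $a\lesssim b$ if $a\le C(\ZZ)b$.

In \S2 we approximate a random function from $M$ by maps with few values. The
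upper estimate in Theorem \ref{main1} is proved in \S3 for $q\ge2$ and in \S4 for
$q<2$. The lower estimate and two examples are given in \S5. In \S6 we deduce
Theorem \ref{main2}.

\section{Upper estimates for a random function from $M$}

In \S\S2--4 we fix $n$ and a number $D>D_n$; if $D_n=\infty$, there is nothing to
prove. We set
$$
p_*=1+\max\{q,p_0,\dots,p_s\},\qquad \ell=\lceil C_0\log_2(2n)\rceil,
$$
where $C_0=C_0(\ZZ)$ is sufficiently large. We write $a\lel b$ if $a\le\ell^Cb$,
where $C$ depends only on $\ZZ$ and not on $C_0$. All numbers $N$ below are at
most $4n^{\max\{1,q/2\}}$. Hence we may assume that $\ell^CN\le e^{\ell/4}$ for
each of the finitely many exponents $C$ that occur.

Let $Q$ be a probability measure with finite support $\F\subset M$. We regard the
elements $y=(y_f)_{f\in\F}$ of $Y=\R^{\F}$ as random variables on $(\F,Q)$. Define
$$
F:\Omega\to Y,\qquad F(x)=(f(x))_{f\in\F},
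$$
and let $\mu_F$ be the image of $\mu$ under $F$, restricted to $Y\setminus\{0\}$.

Let $\Psi$ be an increasing convex function on $[0,\infty)$ such that $\Psi(0)=0$
and $\Psi(\lambda t)\le\lambda^{p_*}\Psi(t)$ for $\lambda\ge1$. We equip $Y$ with
the norm
$$
\|y\|=\inf\Bigl\{\lambda>0:\ \sum_fQ(f)\Psi(|y_f|/\lambda)\le1\Bigr\}.
$$
Let $t_f$, $f\in\F$, be independent random variables with
$\PP(t_f>t)=e^{-\ell Q(f)\Psi(t)}$. We set $|y|_t=\max_f|y_f|/t_f$. The
definitions imply that for $y\in Y$, $\lambda>0$ and a Borel function $\phi\ge0$
\begin{gather}
\label{r1} \PP(|y|_t<\|y\|)\le e^{-\ell},\\
\label{r2} \EE\card\{f:\ |y_f|/t_f>\lambda\}\le
\ell\max\{\|y\|/\lambda,\ (\|y\|/\lambda)^{p_*}\},\\
\label{r3} \EE\sum_f\phi(t_f)\le\ell\int_0^\infty\phi\,d\Psi.
\end{gather}

Given $(t_f)$ and $a>0$, we say that Borel sets $Z_1,\dots,Z_K\subset Y$ are
$a$-separated if there is a positive Borel function $\sigma$ on their union such that
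$$
|y|_t\ge\sigma(y),\qquad |y-z|_t\ge\sigma(y)+\sigma(z),\qquad
\int_{Z_j}\sigma^q\,d\mu_F\ge a^q
$$
for all $j\ne j'$, $y\in Z_j$, $z\in Z_{j'}$.

\begin{Sta}
\label{metric}
Let $K\le e^{\ell/4}$. Suppose that on an event of probability at least $1/2$
there is no family of $K$ sets that are $a$-separated. Then there is
$\Cc\subset Y$ such that $0\in\Cc$, $\card\Cc\le K\ell^2$ and
$\|\dist(F(\cdot),\Cc)\|_q\lel K^{1/q}a$.
\end{Sta}
\begin{proof}
We set $H=K\ell^2$, $\zeta=\ell^{-5p_*-2}$, $\varepsilon=16a/\zeta$. Let $B(y,R)$
be the closed ball in $(Y,\|\cdot\|)$, and let
$$
\rho(y)=\min\bigl\{\|y\|,\ \inf\{R>0:\ R^q\mu_F(B(y,R))\ge\varepsilon^q\}\bigr\},
\qquad d\nu=\varepsilon^{-q}\rho^q\,d\mu_F.
$$
The function $\rho$ is $1$-Lipschitz. Since $\int\|y\|^q\,d\mu_F<\infty$, it is
positive outside the origin, and the measure $\nu$ is finite. In addition,
\begin{align}
\label{small}
\nu(B(y,\rho(y)/2))\le3^q.
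\end{align}

We call a point $c$ regular if $\rho(c)<\|c\|$ and $\rho\ge\rho(c)/2$ on
$B_c=B(c,\rho(c))$. Then $\nu(B_c)\ge2^{-q}$. Take a maximal family of regular
points with disjoint balls $B_c$. Let $\Cc$ consist of $0$ and this family if the
family has fewer than $H$ members, and of $0$ and any $H$ members otherwise. We set
$$
W=\{y\ne0:\ \dist(y,\Cc)\le7\rho(y)\}
$$
and claim that
\begin{align}
\label{claim}
\nu(W)<2^{-q}H.
\end{align}

First we deduce the proposition from (\ref{claim}). Since $B_c\subset W$ for
$c\in\Cc\setminus\{0\}$, the set $\Cc$ contains the whole maximal family, and
$\card\Cc\le H$. Start from any $y\ne0$. While the current point $y'$ is not
regular and $\rho(y')<\|y'\|$, move to a point of $B(y',\rho(y'))$ at which
$\rho<\rho(y')/2$. The process stops at, or converges to, a point $y'$ with
$\|y-y'\|\le2\rho(y)$ and $\rho(y')\le\rho(y)$. Either $\|y'\|=\rho(y')$, or $y'$
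is regular. In the second case $B_{y'}$ meets some $B_c$, $c\in\Cc\setminus\{0\}$,
at a point $z$. Then $\rho(c)\le2\rho(z)\le4\rho(y')$, and $\|y'-c\|\le5\rho(y')$.
In both cases $y\in W$. Hence
$\int\dist(y,\Cc)^q\,d\mu_F\le7^q\varepsilon^qH$, as required.

Suppose that (\ref{claim}) fails. By (\ref{small}), there is a Borel set
$W'\subset W$ with $2^{-q}H\le\nu(W')\le H$. We construct $K$ separated sets in $W'$.

{\bf Step 1: clusters.} Let $W_i=\{y\in W':\ 2^i\le\rho(y)<2^{i+1}\}$. We keep only
the indices $i$ from one residue class modulo $\ell$, chosen so that these sets
have total measure at least $\nu(W')/\ell$. Each $W_i$ is covered by at most $H+1$
balls of diameter $28\cdot2^i$.

While the undeleted part $W_i'$ of $W_i$ has measure greater than $\nu(W_i)/2$, we
do the following. Choose one of these balls $V$ with
$\nu(V\cap W_i')\ge\nu(W_i)/(2H+2)$. Let $V_j$ be the set of points of $W_i'$ at
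distance at most $5\ell^22^ij$ from $V\cap W_i'$. Take the least $j\ge0$ with
$\nu(V_{j+1})\le2\nu(V_j)$, call $V_j$ a cluster, and delete $V_{j+1}$.

Here $j\le\log_2(2H+2)\le\ell$. So the clusters in $W_i$ have diameters at most
$\ell^42^i$, mutual distances at least $5\ell^22^i$, and total measure at least
$\nu(W_i)/4$. They do not depend on $(t_f)$.

{\bf Step 2: cells.} In each cluster $Z\subset W_i$ we fix a point $y^Z$ and set
$$
\xi_f(y)=2^{3-i}(y_f-y^Z_f)/t_f,\qquad y\in Z.
$$
Let $\theta$ be uniform on $[1/2,1]$ and independent of $(t_f)$. The grid
$\{\pm(\theta+j):\ j=0,1,\dots\}$ divides $\R$ into half-open intervals of length
at most $2$. We put $y,z\in Z$ in the same cell if, for each $f$, the numbers
$\xi_f(y)$ and $\xi_f(z)$ lie in the same interval. In this case
$|y-z|_t\le\rho(y)/4$.

Let $c(y)$ be a nearest point of $\Cc$ to $y$. A point $y$ of a cluster is called
good if
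\begin{itemize}
\item[(a)] $|y-c|_t\ge\|y-c\|$ for all $c\in\Cc$;
\item[(b)] $|y-c(y)|_t\le\ell^2\rho(y)$;
\item[(c)] each $\xi_f(y)$ is at distance at least $\zeta$ from the grid;
\item[(d)] the cell of $y$ has $\nu$-measure at most $3^q+1$.
\end{itemize}
By (\ref{r1}), condition (a) fails with probability at most $(H+1)e^{-\ell}$. By
(\ref{r2}), condition (b) fails with probability at most $7/\ell$. Again by
(\ref{r2}), the expected number of $f$ with $|\xi_f(y)|>1/4$ is at most
$\ell(32\ell^4)^{p_*}\le\ell^{5p_*+1}$. Only these coordinates can violate (c), and
each does so with conditional probability at most $4\zeta$. Hence (c) fails with
probability at most $4/\ell$. Finally, if $z$ is in the cell of $y$ and
$\|y-z\|>\rho(y)/2$, then $|y-z|_t<\|y-z\|$. By (\ref{r1}), (\ref{small}) and
Markov's inequality, (d) fails with probability at most $He^{-\ell}$.

Thus each point is good with probability at least $0.9$. With probability at least
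$0.8$, the good points have measure at least $\nu(W')/(8\ell)\ge(3^q+2)K$. We fix
such an outcome that also lies in the event from the statement.

{\bf Step 3: separation.} We set $\sigma=\zeta\rho/16$. For a good point $y$,
condition (a) gives $|y|_t\ge\|y\|\ge\sigma(y)$. Let $y\in W_i$ and $z$ be good
points from different cells, $\rho(z)\le\rho(y)$. If they lie in one cluster, then
(c) gives $|y-z|_t\ge\zeta2^{i-2}\ge\sigma(y)+\sigma(z)$. Otherwise, by (a) and (b),
$$
|y-z|_t\ge\|y-c(z)\|-\ell^2\rho(z)\ge\|y-z\|-2\ell^2\rho(z)\ge\rho(y)/2
\ge\sigma(y)+\sigma(z).
$$
For the third inequality, note that $\|y-z\|\ge5\ell^22^i$ if $z\in W_i$. If
$z\notin W_i$, then $\rho(z)\le2^{1-\ell}\rho(y)$ and $\|y-z\|\ge\rho(y)-\rho(z)$.

By (d), the good parts of the cells can be grouped into $K$ sets of $\nu$-measure
at least $1$. The integral of $\sigma^q\,d\mu_F$ over each of them is at least
$(\zeta\varepsilon/16)^q=a^q$. These sets are $a$-separated, a contradiction.
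\end{proof}

We set $\psi_p(t)=\int_0^t\min\{\tau^{p-1},1\}\,d\tau$. For $m\ge1$ we denote by
$\|\cdot\|_{(m)}$ the norm corresponding to $\Psi=m\psi_{p_*}$. The function
$\psi_{p_*}$ is convex, $\psi_{p_*}(t)\le t^p$ for $1\le p\le p_*$, and
$\psi_{p_*}(t)\ge t/2$ for $t\ge2$. Therefore,
\begin{gather}
\label{n1} \|y\|_{(m)}^{p_i}\le m\sum_fQ(f)|y_f|^{p_i},\qquad
\|y\|_{(m)}\le\|y\|_{(m')}\le\frac{m'}{m}\|y\|_{(m)}\quad(m\le m'),\\
\label{n2} Q\{f:\ |y_f|>\lambda\|y\|_{(m)}\}\le\frac{2}{\lambda m}\quad(\lambda\ge2).
\end{gather}
Let $[y]_m$ be the vector obtained from $y$ by replacing with zero all coordinates
such that $|y_f|\le2\|y\|_{(m)}$. For the same reason,
\begin{align}
\label{n3}
\|y-[y]_m\|_{L_\infty(Q)}\le2\|y\|_{(m)},\qquad
\|[y]_m\|_{L_1(Q)}\le\frac2m\|y\|_{(m)}.
\end{align}

\begin{Lem}
\label{centers}
Let $1\le m\le N$, $a>h(N,N/m)$. Then there are a set $\Cc\subset Y$ and a
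measurable map $c:\Omega\to\Cc$ such that $0\in\Cc$, $\card\Cc\lel N$ and
$\bigl\|\,\|F(\cdot)-c(\cdot)\|_{(m)}\bigr\|_q\lel N^{1/q}a$.
\end{Lem}
\begin{proof}
Since $1<p_i<p_*$, inequality (\ref{r3}) gives
$\EE\sum_ft_f^{-p_i}\lesssim\ell m$. So $\sum_i\sum_ft_f^{-p_i}\le\ell^2m$ with
probability at least $1/2$. Suppose that on this event some sets
$Z_1,\dots,Z_{2N}$ are $2\ell^2a$-separated. The functions
\begin{align}
\label{bump}
U_j(z)=\sup_{y\in Z_j}(\sigma(y)-|z-y|_t)_+
\end{align}
vanish at the origin, are disjoint and $1$-Lipschitz with respect to $|\cdot|_t$,
and $U_j\ge\sigma$ on $Z_j$. Let $u_j=U_j\circ F$. Then $\|u_j\|_q\ge2\ell^2a$, and
by (\ref{e1}) we have $\sum_j\sum_i\En_i(u_j)\le2\ell^2m$. Hence
$\sum_i\En_i(u_j)\le2\ell^2m/N$ for at least $N$ indices $j$. Dividing these
functions by $2\ell^2$, we get $h(N,N/m)\ge a$, a contradiction. Thus Proposition
\ref{metric} applies with $K=2N$.
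\end{proof}

The next lemma is the greedy spanner construction; cf.\ \cite{spanner}.

\begin{Lem}
\label{graph}
Let $\Cc$ be a set of at most $e^{\ell/4}$ points of a normed space. There is a
graph on $\Cc$ with at most $2\card\Cc$ edges in which any two points $c$, $c'$
are joined by a path of at most $\ell$ edges, each of length at most $\|c-c'\|$.
\end{Lem}
\begin{proof}
Go through the pairs in order of increasing distance, and add an edge unless the
pair is already joined by a path of at most $\ell$ edges. The resulting graph has
no cycles of length at most $\ell$. A graph with more than $2\card\Cc$ edges has a
subgraph with all degrees at least $3$, and hence a cycle of length at most
$2\log_2\card\Cc+2\le\ell$.
\end{proof}

The norm $\|\cdot\|_{(N)}$ does not control the $q$-th moment of the values that
have probability less than $1/N$. These values are estimated separately.

\begin{Lem}
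\label{rare}
Let $0\in\Cc\subset Y$, $\card\Cc\lel N$, $a>h(N,1)$. Then there are a number
$1\le\Lambda\lel1$, a set $\F'\subset\F$ with $Q(\F')\ge0.98$, and functions
$g_f\ge0$ with $\|g_f\|_q\lel a$, such that
$$
|f(x)-c_f|\le g_f(x)+\Lambda\|F(x)-c\|_{(N)},\qquad f\in\F',\ x\in\Omega,\ c\in\Cc.
$$
\end{Lem}
\begin{proof}
In this proof distances in $Y$ are taken in the norm $\|\cdot\|_{(N)}$. We set
$$
\Phi_f(y)=\min_{c\in\Cc}\left(\|y-c\|_{(N)}+|y_f-c_f|\right),\qquad
G_f(y)=(\Phi_f(y)-\ell\dist(y,\Cc))_+.
$$
Let $c$ be a nearest point to $y$. If $G_f(y)>0$, then
$|y_f-c_f|>(\ell-1)\|y-c\|_{(N)}$. By (\ref{n2}),
\begin{align}
\label{gf}
Q\{f:\ G_f(y)>0\}\le\frac{2}{(\ell-1)N},\qquad y\in Y.
\end{align}

Suppose that for some $b>0$ the set $\{f:\ \|G_f\circ F\|_q>b\}$ has measure at
least $0.01$. Choose $f_1,\dots,f_{4N}$ independently according to $Q$ conditioned
on this set, and let
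$$
U_j=\Bigl(G_{f_j}-\max_{l\ne j}G_{f_l}\Bigr)_+,\qquad u_j=U_j\circ F.
$$
The functions $U_j$ are disjoint and vanish at the origin. By (\ref{gf}), for fixed
$y$ and $f_j$ we have $U_j(y)=G_{f_j}(y)$ with probability at least $3/4$. By
Markov's inequality, $\|u_j\|_q^q\ge b^q/2$ with probability at least $1/2$. We fix
an outcome for which this holds for $2N$ indices $j$. By (\ref{n1}),
$$
|U_j(y)-U_j(z)|^{p_i}\le(4\ell)^{p_i}\Bigl(N\sum_fQ(f)|y_f-z_f|^{p_i}
+\sum_{l=1}^{4N}|y_{f_l}-z_{f_l}|^{p_i}\Bigr).
$$
So (\ref{e1}) gives $\sum_j\sum_i\En_i(u_j)\lel N$, and $N$ of the $2N$ functions
satisfy $\sum_i\En_i(u_j)\lel1$. Hence $b\lel h(N,1)$. We have proved that
$\|G_f\circ F\|_q\lel a$ outside a set of measure $0.01$.

We apply Lemma \ref{graph} to $\Cc$, and (\ref{n2}) with
$\lambda=2+400\card\Cc/N$ to each edge. Outside another set of measure $0.01$ we get
$$
|c_f-c'_f|\le\ell\lambda\|c-c'\|_{(N)},\qquad c,c'\in\Cc.
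$$
Let $c'$ attain the minimum in $\Phi_f(y)$. Then for any $c\in\Cc$
$$
|y_f-c_f|\le\Phi_f(y)+\ell\lambda\left(\Phi_f(y)+\|y-c\|_{(N)}\right).
$$
Since $\Phi_f(y)\le G_f(y)+\ell\|y-c\|_{(N)}$, the lemma holds with
$g_f=(1+\ell\lambda)G_f\circ F$.
\end{proof}

\section{Upper estimates for widths of $M$ for $q\ge2$}

We need two known results. Let $\gamma$ denote a standard Gaussian vector.

\begin{trma}
\label{ptj}
{\rm \cite{ptj}.} Let $X$ be a Banach space, and let $V:l_2^b\to X$ be a linear
operator. Then $d_n(VB_2^b,X)\le Cn^{-1/2}(\EE\|V\gamma\|^2)^{1/2}$, where $B_2^b$
is the unit ball of $l_2^b$ and $C$ is an absolute constant.
\end{trma}

\begin{trma}
\label{mh}
{\rm (Mityagin and Henkin; see \cite[Chapter II]{pinkus}).} Let $K$ be a compact
convex symmetric subset of a normed space $X$. Then $d_n(K,X)\le(n+1)^2b_n(K,X)$,
where $b_n(K,X)$ is the supremum of the radii of the balls of $(n+1)$-dimensional
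subspaces that are contained in $K$.
\end{trma}

\begin{Sta}
\label{glue}
Let $q\ge2$. There are numbers $H\lel n$ and $\delta\lel D$ with the following
property. For each finitely supported probability measure $Q$ on $M$ there is a
subspace $L\subset L_q$ such that $\dim L\le H$ and
$Q\{f:\ \dist(f,L)\le\delta\}\ge0.9$.
\end{Sta}
\begin{proof}
Let $N_0$ be the power of two in $[2n,4n)$, and let $N_*$ be the least power of two
such that $N_*\ge\max\{N_0,n^{q/2}\}$. Below $N\in[N_0,N_*]$ and $m\in[1,N_*]$ run
over powers of two. We set
$$
\varphi(N,m)=\max\{m^{1/q},(mn/N)^{1/2}\}\quad(m\le N),\qquad
\varphi(N,m)=\frac mN\varphi(N,N)\quad(m>N).
$$
Doubling $N$ or $m$ changes $\varphi$ by a factor of at most $2$. Also,
$\varphi(N_*,m)=m^{1/q}$.

By Definition \ref{h_def}, $h(N,N/m)<DN^{-1/q}\varphi(N,m)$ for $m\le N$. Let
$c_{N,m}$ be the corresponding map from Lemma \ref{centers}. For $m>N$ we set
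$c_{N,m}=c_{N,N}$. By (\ref{n1}), there is a function $R$ such that
\begin{align}
\label{r_def}
\|F(x)-c_{N,m}(x)\|_{(m)}\le\varphi(N,m)R(x)\quad\text{for all }N,\,m,\qquad
\|R\|_q\lel D.
\end{align}

The rank of a map $G:\Omega\to Y$ is the dimension of the span of its values. It
equals the dimension of the span of its coordinate functions $G_f$. We say that
$G$ is $(N,m)$-bounded, respectively $(N,m)$-sparse, if for all $x$
$$
\|G(x)\|_{L_\infty(Q)}\lel\varphi(N,m)R(x),\quad\text{respectively}\quad
\|G(x)\|_{L_1(Q)}\lel m^{-1}\varphi(N,m)R(x).
$$
If both estimates hold, we say that $G$ is $(N,m)$-flat. In this case
\begin{align}
\label{flat}
\|G(x)\|_{L_p(Q)}\lel m^{-1/p}\varphi(N,m)R(x),\qquad p\in\{2,q\}.
\end{align}
An $(N,1)$-bounded map is $(N,1)$-flat. We shall write $F$ as the sum of a map of
rank $\lel n$, of flat maps, and of a small remainder.

{\bf Step 1: differences of neighbouring maps.} Let $c=c_{N,m}$, and let $c'$ be
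$c_{N,2m}$ or $c_{2N,m}$. By (\ref{n1}) and (\ref{r_def}),
$\|c'(x)-c(x)\|_{(m)}\le3\varphi(N,m)R(x)$. We apply Lemma \ref{graph} to the set of
values of $c$ and $c'$, with the norm $\|\cdot\|_{(m)}$. Let $y^e$ be the difference
of the ends of an edge $e$. Then
$$
c'(x)-c(x)=\sum_e\chi_e(x)y^e,\qquad \chi_e(x)\in\{0,1,-1\}.
$$
For each $x$ at most $\ell$ of the numbers $\chi_e(x)$ are nonzero, and for these
edges $\|y^e\|_{(m)}\le3\varphi(N,m)R(x)$. We set
$$
S(x)=\sum_e\chi_e(x)[y^e]_m.
$$
This map has rank $\lel N$. By (\ref{n3}), it is $(N,m)$-sparse, and $c'-c-S$ is
$(N,m)$-bounded. We denote $S$ by $S_{N,m}$ if $c'=c_{N,2m}$, and by $T_{N,m}$ if
$c'=c_{2N,m}$.

There are at most $\ell^2$ such graphs, and each has $\lel N$ edges. We apply
Markov's inequality to all the vectors $[y^e]_m$. This gives a set $\F''$ with
$Q(\F'')\ge0.99$ such that for all $N$, $m$ and $S\in\{S_{N,m},T_{N,m}\}$
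\begin{align}
\label{markov}
|S_f(x)|\lel\frac Nm\varphi(N,m)R(x),\qquad f\in\F''.
\end{align}

{\bf Step 2: passage from $N$ to $2N$.} We set
$$
F_N=c_{N,1}+\sum_{m<N_*}S_{N,m}.
$$
This map has rank $\lel N$. For $N,m<N_*$ we consider the $(N,m)$-sparse map
$$
\Theta_{N,m}=S_{2N,m}-S_{N,m}-T_{N,2m}+T_{N,m}.
$$
The same combination of the full differences is zero:
$$
(c_{2N,2m}-c_{2N,m})-(c_{N,2m}-c_{N,m})-(c_{2N,2m}-c_{N,2m})+(c_{2N,m}-c_{N,m})=0.
$$
Hence $\Theta_{N,m}$ is also $(N,m)$-bounded, and so it is flat. We have
\begin{align}
\label{tele1}
F_{2N}-F_N=(c_{2N,1}-c_{N,1}-T_{N,1})+\sum_{m<N_*}\Theta_{N,m}+T_{N,N_*}.
\end{align}
All terms have rank $\lel N$, and the first one is $(N,1)$-flat. By (\ref{markov}),
the map $T_{N,N_*}$ and the maps $\Theta_{N,m}$ with $m>N$ become $(N,N)$-flat when
the coordinates outside $\F''$ are replaced with zero. After this change each term
in (\ref{tele1}) is $(N,m)$-flat for some $m\le N$.

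{\bf Step 3: the remainder.} Let $e_m=F-c_{N_*,m}$. Then
\begin{align}
\label{tele2}
F-F_{N_*}=(e_1-[e_1]_1)+\sum_{m<N_*}\bigl([e_m]_m-[e_{2m}]_{2m}-S_{N_*,m}\bigr)
+[e_{N_*}]_{N_*}.
\end{align}
The first term is $(N_*,1)$-flat. The $m$-th term of the sum is $(N_*,m)$-sparse
by (\ref{n3}). It is also $(N_*,m)$-bounded, because
$e_m-e_{2m}=c_{N_*,2m}-c_{N_*,m}$. The last term is $(N_*,N_*)$-sparse. Since
$h(N_*,1)<D$, Lemma \ref{rare} applies to the values of $c_{N_*,N_*}$, with $a=D$.
We truncate the coordinates of the last term at the level
$\Lambda\varphi(N_*,N_*)R(x)$. The truncated map is flat. For $f\in\F'$, the $f$-th
coordinate of the excess is at most $g_f$ in absolute value, so its $L_q$-norm is
$\lel D$.

{\bf Step 4: the flat terms.} There are at most $\ell^2$ flat terms $G$ in
(\ref{tele1}) and (\ref{tele2}). By (\ref{flat}), each is of one of two types.

If $\varphi(N,m)=m^{1/q}$, as is always the case in (\ref{tele2}), then
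$\|G(x)\|_{L_q(Q)}\lel R(x)$. Hence $\sum_fQ(f)\|G_f\|_q\lel D$.

Otherwise $G$ has rank $b\lel N$ and $\|G(x)\|_{L_2(Q)}\lel(n/N)^{1/2}R(x)$. We
write $G(x)=\sum_{j=1}^bg_j(x)y^j$, where the vectors $y^j$ are orthonormal in
$L_2(Q)$. Define $V:l_2^b\to L_q$ by $V\xi=\sum_j\xi_jg_j$. Then
$$
(\EE\|V\gamma\|_q^2)^{1/2}\lesssim\Bigl\|\Bigl(\sum_jg_j^2\Bigr)^{1/2}\Bigr\|_q
\lel(n/N)^{1/2}D.
$$
Further, $G_f=V(y^j_f)_{j=1}^b$ and $\sum_fQ(f)\sum_j(y^j_f)^2=b$. By Theorem
\ref{ptj}, there is a subspace $L_G$ of dimension at most $n$ such that
$$
\sum_fQ(f)\dist(G_f,L_G)\lel b^{1/2}n^{-1/2}(n/N)^{1/2}D\lel D.
$$

Let $L$ be spanned by all the subspaces $L_G$ and the coordinate functions of
$F_{N_0}$. Then $\dim L\lel n$ and $\sum_{f\in\F'\cap\F''}Q(f)\dist(f,L)\lel D$.
Markov's inequality completes the proof.
\end{proof}

Now we pass from random functions to the whole class. Together with Proposition
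\ref{glue}, the next assertion gives the upper estimate in Theorem \ref{main1} for
$q\ge2$, as $D\downarrow D_n$. For $q=2$ the linear and the Kolmogorov widths
coincide.

\begin{Sta}
\label{worst}
Let $q\ge2$, and let $H\in\N$ and $\delta>0$ have the property stated in
Proposition \ref{glue}. Then $d_{H'}(M,L_q)\le2\delta$ for some
$H'\lesssim H\log(2H)$.
\end{Sta}
\begin{proof}
Suppose that $M$ contains the ball of radius $b$ of an $(H+1)$-dimensional subspace
$E$. Let $e_0,\dots,e_H$ be an Auerbach basis of $E$, and let $Q$ be uniform on the
points $b(H+1)^{-1}\sum_j\pm e_j$. If $\dim L\le H$, then by the
Krein--Krasnosel'skii--Milman theorem \cite[Chapter II]{pinkus} some unit vector of
$E$ is at distance $1$ from $L$. So $\dist(e_j,L)\ge(H+1)^{-1}$ for some $j$.
Changing the $j$-th sign, we see that at least half of the points are at distance
at least $b(H+1)^{-2}$ from $L$. Hence $b\le(H+1)^2\delta$.

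Fix a finite set $\F\subset M$. By Theorem \ref{mh}, applied to the absolutely
convex hull of $\F$,
\begin{align}
\label{crude}
d_H(\F,L_q)\le(H+1)^4\delta.
\end{align}
By the minimax theorem, there are finitely many subspaces $L_\alpha$ of dimension
at most $H$ and probabilities $\pi_\alpha$ such that for each $f\in\F$ the set
$J_f=\{\alpha:\ \dist(f,L_\alpha)\le\delta\}$ has probability $\pi(J_f)\ge0.9$.

Suppose that a finite-dimensional subspace $L$ approximates $\F$ with error at most
$\rho$, where $\rho\ge\delta$. We show that the error can be reduced to
$\delta+\rho/4$ by adding $\lesssim H$ dimensions. The space $X=L_q/L$ has type $2$
with constant depending only on $q$. Let $X_\alpha$ be the image of $L_\alpha$ in
$X$. Let $V_\alpha$ map the Euclidean ball of the same dimension onto the ellipsoid
of minimal volume containing the unit ball of $X_\alpha$. By John's theorem,
$V_\alpha\gamma$ is distributed as $\sum_j\sqrt{\beta_j}\,\gamma_jx_j$, where
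$\|x_j\|=1$ and $\sum_j\beta_j\le H$. Define
$V(\xi_\alpha)_\alpha=\sum_\alpha\sqrt{\pi_\alpha}\,V_\alpha\xi_\alpha$. Applying
the type $2$ inequality twice, we get
$$
\EE\|V\gamma\|^2\lesssim\sum_\alpha\pi_\alpha\EE\|V_\alpha\gamma\|^2\lesssim H.
$$
For $f\in\F$ and $\alpha\in J_f$ there is $\xi_\alpha$ such that
$\|f-V_\alpha\xi_\alpha\|_X\le\delta$, and then $|\xi_\alpha|\le2\rho$. Hence $f$
is within $\delta$ of the point
$\pi(J_f)^{-1}\sum_{\alpha\in J_f}\pi_\alpha V_\alpha\xi_\alpha$. This point is the
image under $V$ of a vector of length at most $2.5\rho$. By Theorem \ref{ptj}, all
such images are within $\rho/4$ of one subspace of dimension $\lesssim H$.

Starting from (\ref{crude}) and repeating this step $\lesssim\log(2H)$ times, we
approximate $\F$ with error $2\delta$ by a subspace of dimension at most $H'$.
Choose an Auerbach basis in it. The coefficients of the approximant of $f$ are
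bounded by $\|f\|_q+2\delta$. Take the weak limits of the basis vectors and the
limits of the coefficients along an ultrafilter that refines the ordering of the
finite sets $\F$ by inclusion. The limit vectors span a subspace that approximates
$M$ with error $2\delta$.
\end{proof}

\section{Upper estimates for widths of $M$ for $q<2$}

Here we assume condition 2 of Theorem \ref{main1}. By an averaging operator we mean
$Af=\sum_S\chi_S\,\mu(S)^{-1}\int_Sf\,d\mu$, where $S$ runs over finitely many
disjoint sets of finite positive measure. Such an operator is a contraction in
every $L_p$ and an orthogonal projection in $L_2$.

\begin{Sta}
\label{one_part}
For each finitely supported probability measure $Q$ on $M$ there is an averaging
operator $A$ of rank $\lel n$ such that $\|f-Af\|_q\lel D$ on a set of $Q$-measure
at least $0.9$.
\end{Sta}
\begin{proof}
Let $N=2n$. Since $q<2$, we have $h(N,k)<Dk^{-1/q}$. We use the norm $\|\cdot\|$ and
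the variables $t_f$ that correspond to $\Psi(t)=N\psi_q(N^{-1/q}t)$. Notice that
$\Psi(t)=t^q/q$ for $t\le N^{1/q}$.

Let $j_*=\lfloor q^{-1}\log_2N\rfloor$. We put $f$ in the class $\F_j$,
$0\le j\le j_*$, if $2^j\le t_f<2^{j+1}$. The functions with $t_f<1$ are added to
$\F_0$, and those with $t_f\ge2^{j_*+1}$ are added to $\F_{j_*}$. By (\ref{r3}),
$\PP(\min_ft_f<\ell^{-2})\le1/\ell$. We apply (\ref{r3}) on $[\ell^{-2},\infty)$ and
use $p_i>1$ for the last class. With probability at least $1/2$ we get
\begin{align}
\label{classes}
\sum_{f\in\F_j}(2^j/t_f)^{p_i}\lel2^{jq}\qquad\text{for all }i,\,j.
\end{align}

Suppose that (\ref{classes}) holds and that some $2N\ell$ sets $Z_l$ are
$a$-separated. We claim that $a\lel DN^{-1/q}$.

First let the exponents in condition 2 be at most $q$. We set
$|y|_j=\max_{f\in\F_j}|y_f|/t_f$. For $y\in\bigcup_lZ_l$, let $j(y)$ be the largest
$j$ with $|y|_j\ge\sigma(y)$. By the pigeonhole principle, we can keep $2N$ sets and
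shrink them so that $j(y)$ takes one value $j$ on all of them and
$\int_{Z_l}\sigma^q\,d\mu_F\ge a^q/\ell$. Let $|y|_*=\max_{j'\le j}|y|_{j'}$. For
$y$, $z$ from different sets and $j'>j$ we have $|y-z|_{j'}<\sigma(y)+\sigma(z)$.
Therefore $|y-z|_*\ge\sigma(y)+\sigma(z)$.

Define $U_l$ by (\ref{bump}) with $|\cdot|_*$ in place of $|\cdot|_t$, and set
$u_l=2^jU_l\circ F$. These functions are disjoint. Since $\sigma(y)\le|y|_j$, we have
$U_l(z)\le|z|_j$. Hence for an energy of order zero (\ref{classes}) gives
$\sum_l\En_i(u_l)\lel2^{jq}$. For the other energies, (\ref{e1}) and (\ref{classes})
give
$$
\sum_l\En_i(u_l)\lel\sum_{j'\le j}2^{(j-j')p_i}2^{j'q}\lel2^{jq}.
$$
So $N$ of the functions $u_l$ have all energies $\lel1/k$, where
$k=2^{-jq}N\in[1,N]$. Consequently $2^ja\lel h(N,k)<2^jDN^{-1/q}$, as claimed. If
the exponents in condition 2 are at least $q$, the same argument works with the
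order of the classes reversed.

Proposition \ref{metric} now gives a set $\Cc\ni0$ with $\card\Cc\lel n$. Let $c(x)$
be a nearest point of $\Cc$ to $F(x)$, and let $R(x)=\|F(x)-c(x)\|$. Then
$\|R\|_q\lel D$. Since $\psi_{p_*}\le\psi_q$, we have $\|y\|_{(N)}\le N^{1/q}\|y\|$.
By Lemma \ref{rare} with $a=D$, for $f\in\F'$
$$
|f(x)-c_f(x)|\le g_f(x)+\Lambda\min\{|f(x)-c_f(x)|,\ N^{1/q}R(x)\}.
$$
By the definition of $\Psi$, the $Q$-mean of the $q$-th power of this minimum is at
most $qR(x)^q$. Hence $\|f-c_f(\cdot)\|_q\lel D$ on a set of measure at least $0.9$.

For $c\ne0$ the set $\{x:\ c(x)=c\}$ has finite measure, because
$\|F(x)\|\ge\|c\|/2$ on it. Let $A$ be the averaging operator defined by those of
these sets that have positive measure. It fixes $c_f(\cdot)$, so
$\|f-Af\|_q\le2\|f-c_f(\cdot)\|_q$.
\end{proof}

\begin{Sta}
\label{linear}
There is $H\lel n$ such that $\lambda_H(M,L_q)\lel D$.
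\end{Sta}
\begin{proof}
{\bf Step 1: an estimate in the mean.} Let $Q$ be a probability measure on a finite
set $\F\subset M$. Take independent signs $\varepsilon_f$ and standard exponential
variables $\eta_f$, and set
$$
a_f=Q(f)/\eta_f,\qquad u=\sum_f\varepsilon_fa_ff.
$$
Let $\tau=\min\{2,p_0,\dots,p_s\}>1$. Since $\PP(a_f>\lambda)\le Q(f)/\lambda$, we
have $\PP(\max_fa_f>200)\le0.005$ and $\EE\sum_f\min\{a_f,200\}^\tau\lesssim1$. The
spaces $L_{p_i}$ have type $\tau$. Hence for some $C=C(\ZZ)$ the event
$\{\max_fa_f\le200,\ u\in CM\}$ has probability at least $0.99$.

On this event $u/C$ lies in a bounded finite-dimensional subset of $M$. We round it
to a finite $D$-net of this subset and apply Proposition \ref{one_part} to the
resulting distribution. We get an averaging operator $A$ of rank $\lel n$ such that
$\PP(\|u-Au\|_q>\delta)\le0.11$, where $\delta\lel D$ does not depend on $Q$. For
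fixed $(a_f)$, the inequality $\|u-Au\|_q\ge\max_fa_f\|f-Af\|_q$ holds for at least
half of the choices of signs. Therefore,
$$
\exp\Bigl(-\delta^{-1}\sum_fQ(f)\|f-Af\|_q\Bigr)
=\PP\Bigl(\max_fa_f\|f-Af\|_q\le\delta\Bigr)\ge0.78.
$$
Thus $\sum_fQ(f)\|f-Af\|_q\le\delta$.

{\bf Step 2: an operator of small rank.} By Step 1 and the minimax theorem, there is
a finite convex combination $T=\sum_\alpha\pi_\alpha A_\alpha$ of averaging
operators of rank $\lel n$ such that $\|f-Tf\|_q\le2\delta$ for all $f\in\F$. Let
$T'$ be the mean of $\ell^2$ operators $A_\alpha$, chosen independently according
to $\pi$.

For symmetric $b\times b$ matrices $A_j$ we have
$\EE\|\sum_j\varepsilon_jA_j\|\le(2\ln(2b)\,\|\sum_jA_j^2\|)^{1/2}$; see
\cite[Theorem 4.1.1]{tropp}. We symmetrize and apply this inequality on the sum of
the ranges of the chosen operators. This gives
$\EE\|T-T'\|_{L_2\to L_2}\lesssim\ell^{-1/2}$. Also $\|T-T'\|_{L_1\to L_1}\le2$. By
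the Riesz--Thorin theorem, there is an outcome with
$\|T-T'\|_{L_q\to L_q}\le1/2$. We set
$$
A_{\F}=(I-T+T')^{-1}T'.
$$
Then ${\rm rk}\,A_{\F}\lel n$, $\|A_{\F}\|\le2$ and
$I-A_{\F}=(I-T+T')^{-1}(I-T)$. Hence $\|f-A_{\F}f\|_q\le4\delta$ for $f\in\F$. A
cluster point of the net $(A_{\F})$ in the weak operator topology satisfies the
same bound on the rank, and it approximates $M$ with error $4\delta$.
\end{proof}

Letting $D\downarrow D_n$, we obtain the upper estimate in Theorem \ref{main1} for
$q<2$.

\section{Lower estimates for widths of $M$}

Let $V_k\subset\R^N$ be the convex hull of the vectors that have $k$ coordinates
equal to $\pm1$ and all others equal to zero.

\begin{trma}
\label{gl}
{\rm (Gluskin \cite{gl1, gl2}; see also \cite[\S2]{vas3}).} Let $1\le q<\infty$,
$1\le k\le N$, $1\le n\le N/2$. Then
$$
d_n(V_k,l_q^N)\ge c(q)\min\{k^{1/q},\ k^{1/2}n^{-1/2}N^{1/q}\},\qquad c(q)>0.
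$$
\end{trma}

{\bf Lower estimate in Theorem \ref{main1}.} The argument is standard; cf.\
\cite[\S3]{vas1}. Let $N\ge2n$, $0<a<h(N,k)$. There are disjoint functions
$u_1,\dots,u_N$ with $\|u_j\|_q=a$ and $\En_i(u_j)\le1/k$. By condition 2 of
Definition \ref{energy}, $\frac12\sum_jx_ju_j\in M$ for all
$x\in V_{\lfloor k\rfloor}$. The span of the functions $u_j$ is isometric to
$l_q^N$, and it is the range of a projection of norm one in $L_q$. Hence
$d_n(M,L_q)\ge\frac a2\,d_n(V_{\lfloor k\rfloor},l_q^N)$, and Theorem \ref{gl} gives
$d_n(M,L_q)\gtrsim D_n$. Theorem \ref{main1} is proved.

\smallskip

{\bf Example 1: a logarithmic factor is necessary.} As in \cite{lot}, we use a
discrete cube. Let $\Omega=\{-1,1\}^b$ with the uniform probability measure, $q=2$,
and $\En(f)=\frac14\sum_j\int|f(x)-f(x^j)|^2\,d\mu$, where $x^j$ differs from $x$ in
the $j$-th coordinate only. Among $N$ disjoint functions, one has support of measure
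at most $1/N$. For this function the logarithmic Sobolev inequality \cite{gross}
gives $\|u\|_2^2\ln N\le2\En(u)$. Hence $D_n\le(2/\ln(2n))^{1/2}$. On the other
hand, $M$ contains the unit ball of the space of linear functions. So
$d_{n'}(M,L_2)\ge1$ for all $n'<b$, and $b$ is arbitrary.

\smallskip

{\bf Example 2: one partition is not enough.} Let $\Omega=\{1,\dots,n\}^2$ with the
uniform probability measure, $q=2$, and
$$
\En_0(f)=\EE|f(x_1,x_2)-f(x_1',x_2)|^4,\qquad
\En_1(f)=n^{1/3}\,\EE|f(x_1,x_2)-f(x_1,x_2')|^{4/3},
$$
where all the variables are independent and uniform. Let $A_j$ be the averaging over
$x_j$, and let $u=(I-A_1)(I-A_2)f$ for $f\in M$. Then
$\|u\|_2^2\le\|u\|_4\|u\|_{4/3}\le4n^{-1/4}$. Hence $d_{2n}(M,L_2)\le2n^{-1/8}$.

Now consider approximation by functions that are constant on the cells of a
partition with at most $n^2/2$ cells. Let $x$ be uniform in $\Omega$, and let $x'$
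be uniform in the cell of $x$. Then $\PP(x\ne x')\ge1/2$. The class $M$ contains the
functions $\frac12\varepsilon(x_1)$, where $\varepsilon(\cdot)=\pm1$, and the
functions $\frac12\sqrt n\,\chi_{\{x_2=j\}}$. The mean squared errors for these two
families are $\frac14\PP(x_1\ne x_1')$ and $\frac14\PP(x_2\ne x_2')$. So the error on
$M$ is at least $1/4$.

\section{Estimates for widths of weighted Sobolev classes}

Consider finitely many functionals of the form (\ref{three}). Let ${\cal W}$ consist
of the functions $f\in L_q(\mu)$ for which all of them are finite. If a functional
of the second kind is present, we also require that
$f\in W^1_{1,{\rm loc}}(\Omega)$. We check Definition \ref{energy}.

For the first functional, at each point at most one of the disjoint functions $u_j$
is nonzero. For the third one, at most two of the differences $u_j(x)-u_j(x')$ are
nonzero. In both cases the required inequalities hold for the integrands.

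Consider the second functional. For a vector $\xi$ we have
$|\xi|^p=c\int|\langle\xi,\vartheta\rangle|^p\,d\vartheta$, where the integral is
taken over the unit sphere. Hence the functional has the form $\|\partial f\|_p^p$.
Let $u_j=U_j(f_1,\dots,f_b)$ be as in Definition \ref{energy}. Then
$u_j\in W^1_{1,{\rm loc}}(\Omega)$. Difference quotients along a countable dense set
of directions show that for almost all $x$
$$
|\langle\nabla u_j(x),e\rangle|^p\le\sum_la_l|\langle\nabla f_l(x),e\rangle|^p
\qquad\text{for all }e\in\R^d.
$$
We take $e=G(x)^T\vartheta$ and integrate over $\vartheta$. This gives
$|G\nabla u_j|^p\le\sum_la_l|G\nabla f_l|^p$. Since $\nabla u=0$ almost everywhere on
$\{u=0\}$, the gradients of disjoint functions are disjoint. Both conditions of
Definition \ref{energy} follow.

A function on $\R^b$ that is Lipschitz in one norm is Lipschitz in every norm. So the
estimates above also show that $u_j\in{\cal W}$.

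\smallskip

{\bf Proof of Theorem \ref{main2}.} We take $d\mu=v^q\,dx$, $\omega=w^{p_0}v^{-q}$,
$G=g^{-1}I$. Only one of the two energies is not of order zero. Hence for every
$q\in(1,\infty)$ one of the conditions of Theorem \ref{main1} holds. \qed

\end{document}
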